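\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\AC{\mathsf{AC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\KM{\mathsf{KM}}
\newcommand\KMC{\mathsf{KMC}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Def{\operatorname{Def}}
\newcommand\Xcal{\mathcal X}
\newcommand\Ycal{\mathcal Y}
\newcommand\Zcal{\mathcal Z}
\newcommand\Ocal{\mathcal O}
\newcommand\Dcal{\mathcal D}
\newcommand\Pcal{\mathcal P}
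\newcommand\Pbb{\mathbb P}
\newcommand\Qbb{\mathbb Q}
\newcommand\Sbb{\mathbb S}
\newcommand\Wbb{\mathbb W}
\newcommand\forces{\Vdash}
\newcommand\rest{\mathord{\upharpoonright}}
\newcommand\cat{{}^\smallfrown}
\renewcommand\phi{\varphi}

\title{Minimal models of Global Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E70; Secondary 03C62, 03E25, 03E40}
\keywords{G\"odel--Bernays, Kelley--Morse, Global Choice, minimal model, perfect tree forcing, lattice problem}

\begin{document}

\begin{abstract}
This article concerns the partial order of second-order expansions of a fixed countable model of set theory. I prove four theorems. $(1)$ Every countable model of $\ZFC$ has a minimal $\GBC$-realization. $(2)$ Such a model has a minimal realization of $\GBC+\ETR$ exactly when it has some realization of $\GB+\ETR$, and a minimal realization of $\KM$ with Global Choice exactly when it has a $\beta$-realization of $\KM$. $(3)$ Over every countable model of $\ZF$, the lattices of subrealizations of countable $\GB$-realizations are precisely the algebraic lattices with countably many compact elements. $(4)$ Over the Feferman--Levy model, Sacks forcing adds a Cohen real. The first and the last answer questions of Williams.
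\end{abstract}

\maketitle

\section{Introduction}

I begin from a classical theorem, found independently by Cohen, Felgner, and Solovay.

\begin{theorem*}[See \cite{felgner}]
If $M\models\ZFC$ is countable, then there is $\Xcal\subseteq\Pcal(M)$ so that $(M,\Xcal)$ satisfies $\GBC$, G\"odel--Bernays set theory with Global Choice.
\end{theorem*}

Such an $\Xcal$ is called a \emph{$\GBC$-realization} for $M$. The usual proof adds a Cohen-generic class of ordinals. This is wasteful, since the odd digits of that class already code a global well-order, and they generate fewer classes. Can Global Choice be added with no waste at all?

Williams \cite{williams} showed that a \emph{minimum} $\GBC$-realization exists only in the trivial case where $M$ already defines a global well-order. Williams then asked whether any other model can have a \emph{minimal} one. The difficulty is a circularity. Minimal objects are built by thinning out perfect trees, and to thin a class-sized tree one has to select splitting nodes, which seems to need the very well-order being built. Nevertheless, the answer is that every countable model has one.

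\begin{maintheorem}\label{main:gb}
Every countable model of $\ZFC$ has a minimal $\GBC$-realization. More generally, if $(M,\Xcal)\models\GB+\AC$ is countable, then some $\GBC$-realization for $M$ is minimal among those which contain $\Xcal$. If Global Choice fails in $(M,\Xcal)$, there are continuum many.
\end{maintheorem}

The idea is to use trees with set-sized branching, keeping all candidates whenever no definable selection is available. To thin such a tree against a name for a global well-order, I let that well-order make the selection itself.

The method extends to Elementary Transfinite Recursion $\ETR$ and, with more work, to Kelley--Morse set theory $\KM$. Write $\KMC$ for $\KM$ with Global Choice.

\begin{maintheorem}\label{main:strong}
Let $M\models\ZFC$ be countable.
\begin{enumerate}
\item $M$ has a minimal $(\GBC+\ETR)$-realization if and only if it has a $(\GB+\ETR)$-realization.
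\item $M$ has a minimal $\KMC$-realization if and only if it has a $\beta$-$\KM$-realization.
\end{enumerate}
\end{maintheorem}

Set beside the results in \cite{williams,diss} for the theories without Global Choice, this shows that adding Global Choice makes no difference to which countable models of $\ZFC$ have minimal realizations.

\begin{center}
\begin{tabular}{c|c c}
$T$ & minimal $T$-realization & minimal with Global Choice\\
\hline
$\GB$ & always & always\\
$\GB+\ETR$ & iff $T$-realizable & iff $T$-realizable\\
$\KM$ & iff $\beta$-$T$-realizable & iff $\beta$-$T$-realizable
\end{tabular}
\end{center}

There is also a first-order consequence: if $\kappa$ is inaccessible and choice holds below $\kappa$, then $L(V_\kappa)$ has a minimal extension to a model of $\ZFC$. See corollary~\ref{cor:lvk}.

The other two theorems are about the role of choice in minimality arguments. Williams proved that every countable model of $\GBC$ has a minimal proper extension with the same sets. That proof depends on Global Choice, which prompted the question of whether choice is needed for the minimality of ordinary Sacks forcing. Classes and reals turn out to behave differently. For classes one can do without choice, and can realize every conceivable interval.

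\begin{maintheorem}\label{main:lattice}
Let $(M,\Xcal)\models\GB$ be countable. Suppose that Global Choice holds, or that $\Xcal$ is generated by a single class. For a lattice $\Lambda$ the following are equivalent.
\begin{enumerate}
\item There is a countable $\GB$-realization $\Ycal\supseteq\Xcal$ so that the $\GB$-realizations between $\Xcal$ and $\Ycal$ form a lattice isomorphic to $\Lambda$.
\item $\Lambda$ is algebraic and has countably many compact elements.
\end{enumerate}
In particular this applies to the definable classes of any countable model of $\ZF$.
\end{maintheorem}

Williams's theorem is the case where Global Choice holds and $\Lambda$ has two elements. For reals, on the other hand, some choice really is needed.

\begin{maintheorem}\label{main:sacks}
Over the Feferman--Levy model of $\ZF$, Sacks forcing adds a Cohen real. In particular, it is not minimal.
\end{maintheorem}

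After the preliminaries and a discussion of earlier work, the sections are arranged by theory. Section~\ref{sec:gb} treats $\GB$ and introduces the trees which are used for $\ETR$ in section~\ref{sec:etr} and for $\KM$ in section~\ref{sec:km}. Section~\ref{sec:zf}, on $\ZF$, contains the last two main theorems and depends only on the preliminaries.

\section{Preliminaries}

My conventions are those of \cite{williams}. The theories $\GB$ and $\KM$ include $\ZF$ but no form of choice, and $\AC$ is choice for sets. A \emph{$T$-realization} for $M$ is an $\Xcal\subseteq\Pcal(M)$ with $(M,\Xcal)\models T$. It is a \emph{$\beta$-realization} if every class relation which $(M,\Xcal)$ takes to be well-founded really is well-founded. Models may be ill-founded unless I say otherwise. I write $\Def(\Xcal,G)$ for the collection of subsets of $M$ which are first-order definable from $G$, sets in $M$, and classes in $\Xcal$. A subcollection of a $\GB$-realization is itself a $\GB$-realization just in case it is closed under first-order definability.

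Two facts will be used throughout. First, $\GB$ proves that a class relation is well-founded if and only if every nonempty \emph{set} has a minimal element \cite[section 4]{williams}. So well-foundedness is absolute between realizations for the same $M$. Second, by reflection $\GB+\AC$ proves \emph{transfinite dependent choice}: a nonempty class of sequences which is closed under initial segments and unions of chains, and has no maximal element, has members of every ordinal length. In particular, under $\AC$ an ill-founded class relation has a descending $\omega$-sequence.

For $\KM$ I rely on the following results, in the form recalled in \cite[sections 2 and 6]{williams}. Here $\ZF^-$ is $\ZF$ without Powerset, axiomatized with Collection.

\begin{theorem}[Marek--Mostowski \cite{mm}]\label{thm:mm}\
\begin{enumerate}
\item Every $\KM$-realization contains one which satisfies Class Collection. If the first satisfies Global Choice, the second can be taken to do so too.
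\item A model of $\KM$ with Class Collection is the $(V_\kappa,V_{\kappa+1})$ of a model of $\ZF^-$, its \emph{unrolling}, in which every set is coded by a well-founded extensional relation on a subset of $V_\kappa$. The unrolling is well-founded exactly for $\beta$-models.
\item If $M$ has a $\beta$-$\KM$-realization, then it has a minimum one.
\end{enumerate}
\end{theorem}

\begin{theorem}[Quinsey {\cite[corollary 6.7]{quinsey}}]\label{thm:quinsey}
If $U\models\ZF^-$ is countable and ill-founded and $n\in\omega$, then $U$ properly end-extends some $U'\models\ZF^-$ with $U'\prec_{\Sigma_n}U$.
\end{theorem}

\subsection{Forcing one formula at a time}

Let $(M,\Xcal)\models\GB$ and let $\Pbb\in\Xcal$ be a class of sets, ordered by inclusion. A \emph{path} is a $G\subseteq M$, usually not in $\Xcal$, so that the members of $\Pbb$ included in $G$ form a chain with union $G$. A \emph{name} is a class $\tau\in\Xcal$ of pairs $(p,x)$ with $p\in\Pbb$ which is \emph{persistent}: if $(p,x)\in\tau$ and $p\subseteq q\in\Pbb$, then $(q,x)\in\tau$. Its value is
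\[
\tau_G=\{x:(p,x)\in\tau\text{ for some }p\subseteq G\}.
\]
There are obvious names for $G$ and for each class in $\Xcal$.

The forcing language is first-order and has names as predicates. An atomic formula about sets is forced if it is true, and $p\forces x\in\tau$ if $(p,x)\in\tau$. A condition forces a conjunction if it forces both conjuncts, forces $\exists y\,\psi(y)$ if it forces some instance $\psi(b)$, and forces $\neg\psi$ if no extension forces $\psi$. For each formula this relation is a class in $\Xcal$.

Say that $p$ is \emph{$(\phi,\alpha)$-decisive} if it forces $\psi(\bar a)$ or $\neg\psi(\bar a)$ for every subformula $\psi$ of $\phi$ and all $\bar a\in V_\alpha$. A path is \emph{$\phi$-generic} if it includes a $(\phi,\alpha)$-decisive condition for every $\alpha$.

\begin{lemma}\label{lem:truth}
Let $G$ be $\phi$-generic. If $p\subseteq G$ is $(\phi,\alpha)$-decisive and $\bar a\in V_\alpha$, then $\phi(\bar a)$ is true if and only if $p\forces\phi(\bar a)$. Separation holds for $\phi$, and if $\phi$ is $\exists y\,\psi$, then Collection holds for $\psi$.
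\end{lemma}

\begin{proof}
By induction, an instance of a subformula is true if and only if some condition included in $G$ forces it. Genericity is used in the step for negation. Since those conditions form a chain, a decisive one decides correctly. Now Separation follows from Separation in $(M,\Xcal)$ for the relation $p\forces\phi$. For Collection, whenever $p\forces\exists y\,\psi(\bar a,y)$ there is $b$ with $p\forces\psi(\bar a,b)$, and such $b$ can be collected in $(M,\Xcal)$.
\end{proof}

So to see that $\Def(\Xcal,G)$ is a $\GB$-realization, it suffices to obtain genericity for each formula separately. We may use a different $\Pbb$ for each formula.

\section{Historical background}

Shepherdson \cite{shepherdson} and Cohen \cite{cohen} found the minimum transitive model of $\ZF$, and Marek and Mostowski \cite{mm} the minimum $\beta$-model of $\KM$. These models satisfy Global Choice for free, because they are constructible. Williams \cite{williams,diss} studied minimum and minimal realizations over an arbitrary first-order part. The results there which produce minimum or minimal realizations of Global Choice start from a well-order which is already present. Felgner's forcing and Gaifman's forcing-free argument \cite{gaifman} add a well-order to any countable model of $\ZFC$, but give no minimality.

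The standard tool for minimality is Sacks's perfect set forcing \cite{sacks}. Kossak and Schmerl \cite[section 6.5]{ks} use it, one formula at a time, to obtain minimal inductive subsets of models of arithmetic. Hamkins, Linetsky, and Reitz \cite{hlr} and Williams carry these ``perfect generics'' over to set theory. I keep their outer framework, an $\omega$-sequence of class trees, but the trees and the thinning procedure are different. The thinning uses leftmost branches, a device familiar from uniformization theory.

For $\ETR$ I use a recursion on names modelled on the preservation arguments of Hamkins and Woodin \cite{hw}. For $\KM$ the trees become the conditions of a hyperclass forcing; compare Antos and Friedman \cite{af}. Their treatment at limit levels is suggested by Kanamori's perfect set forcing at uncountable cardinals \cite{kanamori}. Since $\KM$ proves very little class choice \cite{ghj}, I work over the minimum $\beta$-realization, where a constructible hierarchy is available.

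Main theorem~\ref{main:lattice} has relatives in degree theory. Lachlan and Lebeuf \cite{ll} showed that every countable upper semilattice with least element is an initial segment of the Turing degrees, and Kjos-Hanssen and Shore \cite{khs} studied the hyperdegrees. The analogous statement is false for degrees of constructibility, where a countable lattice initial segment must be complete \cite{lubarsky}. My proof borrows uniform trees and interpolation from this literature \cite{lerman,khs}, and builds lattice tables in the manner of J\'onsson \cite{jonsson} and Pudl\'ak \cite{pudlak}. What has to be added is a way to run the argument along the ordinals with no choice.

\section{\texorpdfstring{$\GB$}{GB}}\label{sec:gb}

In this section and the next two, $(M,\Xcal)$ is a countable model of $\GB+\AC$. Everything except the outer $\omega$-sequences of trees is constructed inside this model. Well-orders are taken to be reflexive.

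Let $\Wbb$ be the class of those well-orders of some $V_\alpha$ in which each $V_\beta$, for $\beta<\alpha$, is an initial segment. The ordinal $\alpha$ is the \emph{height} of the well-order. Order $\Wbb$ by inclusion.

\begin{definition}
A \emph{tree} is a class $T\subseteq\Wbb$ in $\Xcal$ so that
\begin{enumerate}
\item $T$ has a least element, its \emph{stem};
\item $T$ is closed under unions of nonempty set-sized chains; and
\item the immediate successors in $T$ of each node form a nonempty set.
\end{enumerate}
Write $T(\alpha)$ for the $\alpha$-th level of $T$, and $T/t$ for the cone $\{u\in T:t\subseteq u\}$.
\end{definition}

By $\AC$, the class $\Wbb$ is a tree. In any tree a node on a limit level is the union of its predecessors, and so the levels are sets. By transfinite dependent choice each node has extensions on all higher levels.

A \emph{branch} of $T$ is a linear order $G$ of $M$ so that $G\cap V_\alpha^2$ is in $\Wbb$ for all $\alpha\in\Ord^M$, and in $T$ for cofinally many $\alpha$. A branch includes exactly one node from each level of $T$. Note that every branch is a set-like global well-order, however much the tree has been thinned.

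Suppose that a function $s\in\Xcal$ assigns to each $t\in T$ a nonempty set of pairwise incomparable proper extensions of $t$ in $T$. Start from the stem, apply $s$ at successor levels, and take all unions at limit levels. The result is a tree included in $T$, in which $s(t)$ is the set of immediate successors of $t$. I call it the tree \emph{generated} by $s$.

\begin{definition}
A \emph{reading} on a tree $S$ is a function $t\mapsto B_t$ in $\Xcal$ so that, for $t\in S(\alpha)$ and $t\subseteq u\in S$, we have $B_t=B_u\cap V_\alpha^2$. Call $B_t$ the \emph{value} of $t$. For a branch $G$, set $B_G=\bigcup\{B_t:t\subseteq G\}$. Two nodes have \emph{incompatible values} if their values differ on $V_\alpha^2$, where $\alpha$ is the lesser of their levels in $S$. The reading \emph{separates} a tree $R\subseteq S$ if incomparable nodes of $R$ have incompatible values.
\end{definition}

If the reading separates $R$, then every branch $G$ of $R$ belongs to $\Def(\Xcal,B_G)$. Indeed, $G$ is the union of those nodes of $R$ whose values agree with $B_G$.

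\begin{lemma}\label{lem:reading}
Let $T$ be a tree and let $\phi$ be a formula in the forcing language for $T$. There is a tree $S\subseteq T$ all of whose branches are $\phi$-generic for $T$. If $\phi$ has two free variables, there is also a reading on $S$ so that $\phi$ defines $B_G$, for every branch $G$ of $S$.
\end{lemma}

\begin{proof}
By closure and transfinite dependent choice, for each $\alpha$ the $(\phi,\alpha)$-decisive nodes are dense in $T$. For $t$ of height $\alpha$, consider its $(\phi,\alpha+1)$-decisive proper extensions, and let $s(t)$ consist of \emph{all} those which lie on the least possible level of $T$. Let $S$ be generated by $s$. For $\alpha>0$ each $t\in S(\alpha)$ is $(\phi,\alpha)$-decisive. Put $B_t=\{(x,y)\in V_\alpha^2:t\forces\phi(x,y)\}$ and apply lemma~\ref{lem:truth}.
\end{proof}

The next lemma is the central idea. It says that a well-order can select its own preimage.

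\begin{lemma}\label{lem:select}
Suppose that all values of a reading on $S$ are well-orders, of the appropriate $V_\alpha$. For each $\alpha$ there is $\delta(\alpha)>\alpha$ with $S(\alpha)\subseteq V_{\delta(\alpha)}$ and the following property. If $r$ lies on a level $\le\alpha$ and $w$ is the value of some extension of $r$ on level $\delta(\alpha)$, then one such extension $r^w$ can be singled out. Both $\delta$ and $(\alpha,r,w)\mapsto r^w$ are functions in $\Xcal$.
\end{lemma}

\begin{proof}
Let $\alpha_0=\alpha$, and let $\alpha_{n+1}>\alpha_n$ be least with $S(\alpha_n)\subseteq V_{\alpha_{n+1}}$. Put $\delta=\delta(\alpha)=\sup_n\alpha_n$. Then $w$, being a well-order of $V_\delta$, well-orders every $S(\alpha_n)$. Starting from $r_{-1}=r$, let $r_n$ be the $w$-least node of $S(\alpha_n)$ which extends $r_{n-1}$ and has an extension on level $\delta$ with value $w$. Such a node exists by induction. The union $r^w=\bigcup_nr_n$ lies in $S(\delta)$. Its value agrees with $w$ on each $V_{\alpha_n}^2$, and hence equals $w$.
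\end{proof}

\begin{corollary}\label{cor:dichotomy}
Given a reading on $S$, there is a tree $R\subseteq S$ so that either the value of the stem of $R$ is not a well-order, or the reading separates $R$.
\end{corollary}

\begin{proof}
If some value $B_t$ is not a well-order, take $R=S/t$. Otherwise, for $t\in S(\alpha)$ let $s(t)$ consist of the nodes $t^w$, where $w$ ranges over the values of extensions of $t$ on level $\delta(\alpha)$. These nodes have pairwise incompatible values. In the tree generated by $s$, any two incomparable nodes extend distinct members of some $s(t)$.
\end{proof}

\begin{proof}[Proof of main theorem~\ref{main:gb}]
Fix a sequence $\langle\alpha_n:n\in\omega\rangle$ cofinal in $\Ord^M$. List as $\phi_n$ all first-order formulae with parameters from $\Xcal$ and a predicate for $G$. We build trees $\Wbb=T_0\supseteq T_1\supseteq\cdots$. Given $T_n$, apply lemma~\ref{lem:reading} to $\phi_n$. If $\phi_n$ has two free variables, then apply corollary~\ref{cor:dichotomy} as well. Finally, pass to a cone whose stem has height at least $\alpha_n$, and call it $T_{n+1}$.

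The union $G$ of the stems is a branch of every $T_n$. By lemma~\ref{lem:truth}, $\Ycal=\Def(\Xcal,G)$ is a $\GB$-realization. It satisfies Global Choice because it contains $G$.

Suppose that $\Zcal$ is a $\GBC$-realization with $\Xcal\subseteq\Zcal\subseteq\Ycal$. Take a global well-order $W\in\Zcal$. It is defined by some $\phi_n$, so $W=B_G$ for the reading chosen at stage $n$. The restriction of $W$ to any $V_\alpha$ is a well-order, which rules out the first alternative of corollary~\ref{cor:dichotomy}. So $G\in\Def(\Xcal,W)\subseteq\Zcal$, and $\Zcal=\Ycal$. Taking $\Xcal$ to be the definable classes gives the first assertion of the theorem.

If Global Choice fails in $(M,\Xcal)$, then no cone of a tree is a chain, since its union would be a global well-order in $\Xcal$. Thus at every stage there are two incomparable choices for the new stem. This gives continuum many $G$. Each resulting realization is countable, so there are continuum many of these too.
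\end{proof}

\section{\texorpdfstring{$\ETR$}{ETR}}\label{sec:etr}

Recall that $\ETR$ provides a solution to each first-order recursion along a well-founded class relation $E$. Passing to the transitive closure, we may assume that $E$ is transitive. A solution for $\phi$ is a class $Y$ whose $r$-th slice is $\{x:\phi(x,Y\rest r)\}$, where $Y\rest r$ consists of the slices at the $E$-predecessors of $r$.

To preserve $\ETR$ we must deal with new well-founded relations. They can be pulled back to old ones.

\begin{lemma}\label{lem:wf}
Suppose that all values of a reading on $S$ are well-founded. For $t,u\in S$ put $(u,q)\prec(t,r)$ if $t\subseteq u$ and $(q,r)\in B_u$. Then $\prec$ is well-founded in $(M,\Xcal)$.
\end{lemma}

\begin{proof}
Otherwise $M$ has a descending sequence $\langle(t_n,r_n):n\in\omega\rangle$. Then $t=\bigcup_nt_n$ is in $S$, and the $r_n$ descend in $B_t$.
\end{proof}

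\begin{theorem}\label{thm:etr}
If $(M,\Xcal)\models\ETR$, then in main theorem~\ref{main:gb} the minimal extension can be taken to satisfy $\ETR$.
\end{theorem}

\begin{proof}
Add to the construction one stage for each pair consisting of a formula defining a relation $E$ and a formula $\phi(x,Y)$. Both may mention $G$ and classes in $\Xcal$. At this stage, lemma~\ref{lem:reading} gives a tree $S$ with a reading for $E$. If some value is ill-founded, pass to the cone above that node. Then $E$ will be ill-founded, and nothing more is required.

Otherwise use $\ETR$ in $(M,\Xcal)$ to define a class $\tau$ by recursion along $\prec$:
\[
(t,(r,x))\in\tau\quad\Longleftrightarrow\quad t\forces_S\phi(x,\tau\rest r).
\]
Here a node $u$ forces the atomic formula $(q,y)\in\tau\rest r$ when $(q,r)\in B_u$ and $(u,(q,y))\in\tau$. The forcing relation at $t$ consults only nodes $u\supseteq t$. So the right-hand side depends only on slices of $\tau$ at pairs $(u,q)\prec(t,r)$, and the recursion is legitimate.

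Moreover $\tau$ is persistent. By induction along $\prec$, for each $(t,r)$ the slices at $(u,r)$ increase as $u$ increases in $S/t$: the inductive hypothesis makes the atomic clause persistent above $t$, and then so is the forcing relation. Thus $\tau$ is a name.

Use lemma~\ref{lem:reading} again to thin $S$ so that every branch is generic for $\phi(x,\tau\rest r)$, as a formula in $x$ and $r$. For the final $G$ we have $(r,x)\in\tau_G$ if and only if some node of $S$ included in $G$ forces $\phi(x,\tau\rest r)$. This happens if and only if $\phi(x,\tau_G\rest r)$ is true. So $\tau_G\in\Def(\Xcal,G)$ solves the recursion.
\end{proof}

\begin{proof}[Proof of main theorem~\ref{main:strong}(1)]
The forward direction is trivial. For the converse, note that the $(\GB+\ETR)$-realizations inside a given $\GB$-realization are closed under intersection. This is because well-foundedness is absolute and solutions to recursions are unique. So if $M$ has a $(\GB+\ETR)$-realization, it has a countable minimal one $\Xcal$, as was observed in \cite{diss}. Extend $\Xcal$ to $\Ycal$ by theorem~\ref{thm:etr}. If $\Zcal\subseteq\Ycal$ is a $(\GBC+\ETR)$-realization, then $\Zcal\cap\Xcal$ satisfies $\ETR$ and hence equals $\Xcal$. Thus $\Xcal\subseteq\Zcal$, and so $\Zcal=\Ycal$.
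\end{proof}

\section{\texorpdfstring{$\KM$}{KM}}\label{sec:km}

To preserve second-order Comprehension we must force with the trees themselves, and this requires intersecting transfinitely many of them. The thinning of corollary~\ref{cor:dichotomy} discards too much for that. So the first task is to separate a tree without losing any immediate successor.

Let $S\subseteq T$ be trees and let $t\in S$. Say that $S$ \emph{covers $T$ at $t$} if every immediate successor of $t$ in $T$ has an extension in $S$. If so, each of them is extended by an immediate successor of $t$ in $S$. It follows that covering at $t$ is transitive.

\begin{lemma}\label{lem:separate}
Suppose that Global Choice fails in $(M,\Xcal)$ and that all values of a reading on $S$ are well-orders. Then the reading separates some tree $R\subseteq S$ which covers $S$ at every node of $R$.
\end{lemma}

\begin{proof}
Every node has two extensions with incompatible values. Otherwise the union of the values on its cone would be a class in $\Xcal$ which well-orders every $V_\alpha$, and ordering sets first by rank would give Global Choice.

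A well-order $w$ of $V_\delta$, for $\delta$ a limit, transfers the membership relation of $V_\delta$ to an ordinal. Code the result by a set of ordinals, with characteristic function $c(w)$. By the Mostowski collapse, $c(w)$ determines $w$.

Fix $t\in S$ and call its immediate successors \emph{origins}. It suffices to define a set $s(t)$ of nodes above $t$, with pairwise incompatible values, which contains an extension of each origin. A \emph{state} is a nonempty set of nodes on one level, all with the same value, which extend distinct origins. Let $\alpha$ be the level of the origins. The \emph{initial} states are the nonempty sets
\[
\{r^w:r\text{ is an origin with an extension of value }w\},
\]
for $w$ a value on level $\delta(\alpha)$. From this level on, the common value of a state well-orders the origins, and so well-orders the state.

A state with one member is \emph{terminal}. If $X$ is not terminal, let $r_0,r_1$ be its first two members. Take the least $\alpha$, no smaller than the level of $X$, so that $r_0$ and $r_1$ have extensions on level $\delta(\alpha)$ with distinct values $w_0$ and $w_1$ respectively. Take the least pair $(\xi,i)$ so that $c(w_0)(\xi)=i\ne c(w_1)(\xi)$ for some such $w_0,w_1$. For each value $w$ on level $\delta(\alpha)$ form
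\[
\{r^w:r\in X\text{ has an extension of value }w\}.
\]
From this set discard $r_1^w$ if $c(w)(\xi)=i$, and discard $r_0^w$ otherwise. The nonempty sets obtained in this way are the states which may \emph{follow} $X$. Each of them involves strictly fewer origins than $X$ does. And each member of $X$ has an extension in at least one of them: use $w_0$ for $r_0$ and $w_1$ for $r_1$.

A \emph{run} is a transfinite sequence of states which begins with an initial state and proceeds by this rule. At a limit stage we keep the origins which have survived so far, provided there are any, and above each of them take the union of the chain of nodes. Since the set of surviving origins strictly decreases, the lengths of runs are bounded, and the runs form a set. Let $s(t)$ be the set of nodes in the terminal states of runs.

By transfinite dependent choice, each origin survives along some run until that run terminates. So each origin has an extension in $s(t)$. Two distinct terminating runs first differ at the initial stage or at a successor stage, where they have different values on the same level. So the members of $s(t)$ have incompatible values. Let $R$ be generated by $s$.
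\end{proof}

Until corollary~\ref{cor:lvk}, assume that $\Xcal=\Pcal(M)\cap N$, where $N=L_\gamma(M)$ is a countable transitive model of $\ZF^-$. Put $\kappa=\Ord^M$. Then $(M,\Xcal)$ is a $\beta$-model of $\KM$, and $N$ has a definable surjection $\Phi:\gamma\times M\to N$.

A \emph{limit node} of a tree is a node on a nonzero limit level. Order the trees by setting $S\le T$ if $S\subseteq T$ and $S$ covers $T$ at every limit node of $S$. A limit node of $S$ is also one of $T$, so this relation is transitive. Clearly $T/t\le T$. Write $S\ll T$ if $S\le T$ and every node of $S$ is a limit node of $T$. The limit nodes of $T$ which extend a fixed limit node form a tree $S\ll T$.

A sequence $\langle T_\beta:\beta<\lambda\rangle\in N$ with $\lambda<\kappa$ is \emph{fine} if $T_{\beta+1}\ll T_\beta$ at successor stages and intersections are taken at limit stages.

\begin{lemma}\label{lem:closed}
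If $\langle T_\beta:\beta<\lambda\rangle$ is fine and $\lambda$ is a limit, then $T_\lambda=\bigcap_\beta T_\beta$ is a tree. Its stem is the union of the stems, and it covers each $T_\beta$ at all of its own nodes. In particular $T_\lambda\ll T_\beta$.
\end{lemma}

\begin{proof}
Clearly $T_\lambda$ is closed under unions of chains, and its least element is the union of the stems. Fix $v\in T_\lambda$. It is a limit node of each $T_\beta$, because it lies in $T_{\beta+1}$. A \emph{thread} is a weakly increasing sequence $\langle r_\beta:\beta<\mu\rangle$ in which $r_\beta$ is an immediate successor of $v$ in $T_\beta$.

The union of a thread of length $\lambda$ lies in $T_\lambda$. Distinct threads of length $\lambda$ have incomparable unions, and each proper extension of $v$ in $T_\lambda$ extends such a union. So these unions are exactly the immediate successors of $v$ in $T_\lambda$, and they form a set.

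Any thread of length $\mu<\lambda$ can be continued. If $\mu=\beta+1$, this is because $T_{\beta+1}$ covers $T_\beta$ at $v$. If $\mu$ is a limit, it is by the previous paragraph applied to $T_\mu$. Each immediate successor of $v$ in $T_\beta$ ends a thread of length $\beta+1$. By transfinite dependent choice it therefore has an extension in $T_\lambda$.
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
Let $\langle\Dcal_x:x\in M\rangle$ be a family of $\le$-dense open collections of trees which is definable over $N$. For every tree $T$ there is $S\le T$ so that $S/t\in\Dcal_x$ whenever $t\in S(\alpha)$ and $x\in V_\alpha$.
\end{lemma}

\begin{proof}
First, $\Dcal^\alpha=\bigcap_{x\in V_\alpha}\Dcal_x$ is dense. To see this, well-order $V_\alpha$ and meet the $\Dcal_x$ one at a time along a fine sequence. At each successor step a suitable tree is specified by a parameter $z\in M$, namely as $\Phi(\xi,z)$ for the least $\xi$ that works. So a sequence of suitable parameters exists by transfinite dependent choice in $(M,\Xcal)$, and it determines a fine sequence in $N$.

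Now build $S$ level by level in $N$, attaching to each node $t$ a tree $T^t$ with stem $t$. To the stem of $T$ attach $T$ itself. Suppose $t\in S(\alpha)$. Call a node $u$ \emph{ready} if there are $\xi$ and $z$, with $z$ in the field of $u$, so that $\Phi(\xi,z)$ is a tree $U\ll T^t$ with $u\in U\in\Dcal^{\alpha+1}$. For ready $u$, take the least such $\xi$ and then the $u$-least $z$, and put $T^u=U/u$. By density there are ready nodes above each immediate successor $r$ of $t$ in $T^t$. For each $r$, take all the ready nodes above $r$ of least height. These are the immediate successors of $t$ in $S$. Note that $S$ covers $T^t$ at $t$.

At a limit level take all unions of chains. The trees attached along a chain form a fine sequence, and we attach their intersection to the union.

For $t\in S$ we have $S/t\subseteq T^t$. If $u$ is a limit node of $S/t$, then $T^u$ covers $T^t$ at $u$ by lemma~\ref{lem:closed}, and $S$ covers $T^u$ at $u$. Hence $S/t\le T^t$. In particular $S\le T$. By openness, $S/t\in\Dcal^\alpha$ for $t\in S(\alpha)$.
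\end{proof}

\begin{theorem}\label{thm:km}
Under the standing assumption on $\Xcal$, there is a $\beta$-$\KMC$-realization which is minimal among the $\GBC$-realizations containing $\Xcal$.
\end{theorem}

\begin{proof}
We may assume that Global Choice fails in $(M,\Xcal)$. Choose $T_0\ge T_1\ge\cdots$ meeting every dense collection of trees which is definable over $N$. The union $G$ of the stems is a branch of each $T_n$. If $t\in T_n$ and $t\subseteq G$, then $T_m\le T_n/t$ for all large $m$. Let $\Ycal$ consist of the values $\tau_G$ of the $\Wbb$-names in $\Xcal$.

Define forcing with trees as conditions, now for second-order formulae. A tree forces $x\in\tau$ if its stem does, and it forces $\exists X\,\psi(X)$ if it forces $\psi(\tau)$ for some name $\tau$. The other clauses are as before, using $\le$. For each formula this relation is definable over $N$. By the usual induction, a statement holds in $(M,\Ycal)$ if and only if some $T_n$ forces it.

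Fix a formula $\phi(x)$. By fusion and genericity there is $S=T_n$ so that $S/t$ decides $\phi(x)$ whenever $t\in S(\alpha)$ and $x\in V_\alpha$. Then $\phi$ defines the value of the name
\[
\{(u,x):u\in\Wbb\text{ extends some }t\in S\text{ with }S/t\forces\phi(x)\}.
\]
This name is in $\Xcal$ by Separation in $N$. So Comprehension holds in $(M,\Ycal)$. On each $V_\alpha$ the formula is decided correctly by a single tree, so Separation and Collection follow as in lemma~\ref{lem:truth}. Thus $(M,\Ycal)\models\KMC$ and $\Ycal=\Def(\Xcal,G)$.

In the same way, for each name $\tau$ for a binary relation, densely many trees $S$ carry the reading given by $B_t=\{(x,y)\in V_\alpha^2:S/t\forces(x,y)\in\tau\}$ for $t\in S(\alpha)$. If $G$ is generic below $S$, then $B_G=\tau_G$. We draw two conclusions.

First, below such an $S$ there is $R\le S$ so that either the value of its stem is not a well-order, or the reading separates $R$. This is by lemma~\ref{lem:separate}. The collection of such $R$ is dense and definable, so it contains some $T_n$. Hence $G\in\Def(\Xcal,W)$ for every global well-order $W\in\Ycal$, which gives minimality.

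Second, either some cone of $S$ has a stem with ill-founded value, or all values on $S$ are well-founded. So if $\tau_G$ is well-founded in $(M,\Ycal)$, then by density $\tau_G=B_G$ for a reading of the second kind. The relation $\prec$ of lemma~\ref{lem:wf} is then really well-founded, since $(M,\Xcal)$ is a $\beta$-model. A descending sequence in $B_G$, paired with long enough nodes included in $G$, would descend in $\prec$. So $(M,\Ycal)$ is a $\beta$-model.
\end{proof}

The same forcing makes sense over a model of $\ZF$.

\begin{corollary}\label{cor:lvk}
Let $N$ be a countable transitive model of $\ZF+V=L(V_\kappa)$ in which $(V_\kappa,V_{\kappa+1})\models\GB+\AC$. Then there is a minimal transitive model of $\ZFC$ which includes $N$.
\end{corollary}

\begin{proof}
Let $M=V_\kappa^N$ and let $\gamma$ be the height of $N$. If $M$ can be well-ordered in $N$, then $N$ itself will do. Otherwise force over $N$ with the set of trees, obtaining a branch $G$. Then $N'=L_\gamma(M,G)$ is an inner model of the extension, and it satisfies $\ZFC$. Any transitive model of $\ZFC$ between $N$ and $N'$ contains a well-order $W$ of $M$. Apply fusion to the dense sets which decide the statements $(x,y)\in\dot W$, and then apply lemma~\ref{lem:separate}. As above, $G$ is first-order definable over $M$ from $W$ and classes in $N$. So that model contains $G$, and equals $N'$.
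\end{proof}

\begin{proof}[Proof of main theorem~\ref{main:strong}(2)]
$(\Leftarrow)$ Let $\Xcal$ be the minimum $\beta$-$\KM$-realization for $M$. By theorem~\ref{thm:mm} and the L\"owenheim--Skolem theorem, it is $\Pcal(M)\cap U$ for a countable transitive $U\models\ZF^-$. The inner model $N=L(M)^U$ also satisfies $\ZF^-$, so it gives a $\beta$-$\KM$-realization inside $\Xcal$. Thus $\Xcal=\Pcal(M)\cap N$. Let $\Ycal$ be given by theorem~\ref{thm:km}. Any $\KMC$-realization $\Zcal\subseteq\Ycal$ is a $\beta$-realization, because well-foundedness is absolute. So $\Zcal$ contains $\Xcal$, and hence $\Zcal=\Ycal$.

$(\Rightarrow)$ This is the argument given for $\KM$ in \cite[section 6]{williams}, where it is credited to the referee. A minimal $\KMC$-realization $\Ycal$ is countable and satisfies Class Collection. Suppose that it is not a $\beta$-realization, so that its unrolling $U$ is ill-founded. Take $U'$ from theorem~\ref{thm:quinsey}, with $n$ large. Then $U'$ contains $V_\kappa^U$ and a well-order of it, so the classes in $U'$ form a $\KMC$-realization. By elementarity, $U'$ contains each set for which it contains a code. So it omits some class in $\Ycal$, contrary to minimality.
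\end{proof}

I do not know how far corollary~\ref{cor:lvk} extends.

\begin{question}
Suppose that $\AC$ can be forced over a countable transitive $N\models\ZF$. Must there be a minimal transitive model of $\ZFC$ which includes $N$?
\end{question}

\section{\texorpdfstring{$\ZF$}{ZF}}\label{sec:zf}

\subsection{Lattices of realizations}

Fix $(M,\Xcal)$ as in main theorem~\ref{main:lattice}. If Global Choice holds, let $\Ocal=\Xcal$. Otherwise $\Xcal$ is generated by a class $A$, and we let $\Ocal$ consist of the classes definable from $A$ and ordinals. Let $H$ be the class of sets which are hereditarily in $\Ocal$. So $H$ is $M$ in the first case, and $\mathrm{HOD}$ relative to $A$ in the second.

In both cases $H$ is an inner model of $\ZFC$ with a well-order in $\Ocal$, and ``least'' will refer to this order. The collection $\Ocal$ is closed under definability with parameters from $H$, and every subset of $H$ which is in $\Ocal$ belongs to $H$. Every class in $\Xcal$ is definable from a class in $\Ocal$ and a set.

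All conditions will come from $H$. The following lemma, a relative of Vop\v enka's theorem on genericity over $\mathrm{HOD}$, lets us meet a family of requirements which cannot be well-ordered.

\begin{lemma}\label{lem:distributive}
Let $\Qbb\subseteq H$ be a partial order in $\Ocal$ in which every chain belonging to $H$ has an upper bound, where larger means stronger. Let $I$ be a set, and let $\langle D_i:i\in I\rangle\in\Ocal$ be a family of dense open subclasses of $\Qbb$. Then $\bigcap_iD_i$ is dense.
\end{lemma}

\begin{proof}
Put $I_q=\{i\in I:q\in D_i\}$. Starting from a given condition, repeatedly pass to the least extension for which $I_q$ is strictly larger, and take the least available upper bound at limits. The initial segments of this sequence are in $\Ocal$, and so in $H$. The process can stop only when $I_q=I$. It does stop, because $\Ord$ does not inject into $\Pcal(I)$.
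\end{proof}

Let $K$ be a finite lattice. A \emph{$K$-table} is a set $\Theta$ with a symmetric function $d:\Theta^2\to K$ so that $d(x,y)=1$ exactly when $x=y$, and $d(x,z)\ge d(x,y)\wedge d(y,z)$. Write $x\equiv_ay$ for $d(x,y)\ge a$. These are equivalence relations, and $\equiv_{a\vee b}$ is the intersection of $\equiv_a$ and $\equiv_b$. An \emph{embedding} preserves $d$, and a \emph{homomorphism} preserves each $\equiv_a$.

\begin{definition}
A $K$-table $\Theta\in H$ is \emph{$\alpha$-rich} if the following holds in $H$. Let $\Gamma,\Gamma'$ be $K$-tables on ordinals $\le\alpha+2$. Let $x,y\in\Gamma$ and $x',y'\in\Gamma'$ and $u,v\in\Theta$ satisfy $d(x,y)\wedge d(x',y')\le d(u,v)$. Then there are $u=z_0,z_1,\dots,z_6=v$ in $\Theta$ so that for odd $i$ some embedding of $\Gamma$ sends $(x,y)$ to $(z_{i-1},z_i)$, and for even $i$ some embedding of $\Gamma'$ sends $(x',y')$ to $(z_{i-1},z_i)$.
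\end{definition}

\begin{lemma}
For every $\alpha$ there is a nonempty $\alpha$-rich $K$-table.
\end{lemma}

\begin{proof}
Work in $H$. It suffices to meet one instance of the definition by extending $\Theta$, since we can then iterate transfinitely. For the moment allow distinct points to have $d=1$. Duplicating points if necessary, we may assume $x\ne y$, $x'\ne y'$, and $u\ne v$. Glue six alternating copies of $\Gamma$ and $\Gamma'$ end to end from $u$ to $v$. Together with $\Theta$ they form a cycle of seven \emph{pieces}, each with two \emph{terminals}. Let $c=d(x,y)\wedge d(x',y')$. The terminals of each piece are $\equiv_c$-related, so for any point $p$ of a piece, $c\wedge d(p,z)$ is the same for both of its terminals $z$.

A \emph{walk} is a finite sequence of points in which consecutive points share a piece. Its value is the meet of the values of $d$ along it. Removing a loop, or merging two consecutive steps within one piece, does not lower the value. So every walk from $p$ to $q$ can be improved to a single step or to a route around the cycle.

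Any three consecutive pieces include a copy of $\Gamma$ and a copy of $\Gamma'$. So a route which crosses three whole pieces has value $c\wedge d(p,z)\wedge d(q,z')$, where $z,z'$ are terminals of the pieces of $p,q$. This is a lower bound for the value of any other route, and of the single step if there is one. If $p,q$ share a piece, then the routes around the cycle cross six pieces, so the single step is optimal. If they do not, then one of the two routes crosses at least three of the five remaining pieces, so the other is optimal.

We may therefore define $d(p,q)$ to be the greatest value of a walk from $p$ to $q$. This extends $d$ on each piece, and concatenating walks gives the required inequality. Finally, identify points with $d=1$.
\end{proof}

Let $\Theta^K_\alpha$ be the least $\alpha$-rich $K$-table whose universe is a nonzero ordinal. Every $K$-table in $H$ on an ordinal $\le\alpha+2$ embeds into it, by richness with $u=v$. Let $\Sbb_K$ be the class of \emph{strings}: the ordinal-length sequences $\sigma\in H$ with $\sigma(\alpha)\in\Theta^K_\alpha$ for all $\alpha<|\sigma|$. A \emph{branch} of $\Sbb_K$ is a function on $\Ord^M$ all of whose initial segments are strings. The relations $\equiv_a$ extend coordinatewise to strings and to segments of strings. For a branch $G$, let $G_a$ be the sequence of the $\equiv_a$-classes of its entries.

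Suppose $K\subseteq K'$ have the same joins and the same $0$ and $1$. Then a $K'$-table becomes a $K$-table if we keep only the relations $\equiv_a$ for $a\in K$. A \emph{block map} $F:\Sbb_{K'}\to\Sbb_K$ is a function in $\Ocal$ which is continuous at limits and is given by a \emph{stem} $F(\emptyset)$ and equations
\[
F(\sigma\cat x)=F(\sigma)\cat w_{|\sigma|}(x).
\]
Here the segments $w_\alpha(x)$, for $x\in\Theta^{K'}_\alpha$, are to have a common nonzero length, and $x\equiv_ay$ is to be equivalent to $w_\alpha(x)\equiv_aw_\alpha(y)$ for each $a\in K$. Block maps are closed under composition, and they act on branches. For strings of equal length, $\sigma\equiv_a\tau$ if and only if $F(\sigma)\equiv_aF(\tau)$. Consequently $G_a$ and $F(G)_a$ are definable from each other over $\Xcal$.

Block maps with any given stem are built by recursion. To begin $w_\alpha$, pad with zeros until reaching a position $\beta$ at least as large as the universe of $\Theta^{K'}_\alpha$. At that position use an embedding of $\Theta^{K'}_\alpha$ into $\Theta^K_\beta$. We may then lengthen $w_\alpha$ by appending, at each further position, any homomorphism into the table for that position. Call the results which lie in $H$ \emph{partial blocks}. Ordered by lengthening, they satisfy the hypothesis of lemma~\ref{lem:distributive}. So we can take for $w_\alpha$ the least partial block which meets a given set of dense open requirements, provided that the family of requirements is in $\Ocal$.

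\begin{lemma}\label{lem:blockgeneric}
Let $\phi$ be a formula in the forcing language for $\Sbb_K$ whose names are in $\Ocal$. There is a block map $F:\Sbb_K\to\Sbb_K$ so that $F(\sigma)$ is $(\phi,|\sigma|)$-decisive for every nonempty $\sigma$.
\end{lemma}

\begin{proof}
At stage $\alpha$ there is a requirement for each $\sigma$ of length $\alpha$, each $x\in\Theta^K_\alpha$, and each instance of a subformula with parameters in $V_{\alpha+1}$. It asks that $F(\sigma)\cat w_\alpha(x)$ decide that instance. It is met by appending a suitable constant segment to the partial block.
\end{proof}

\begin{lemma}\label{lem:split}
Let $(p,\sigma)\mapsto B^p_\sigma$ be a function in $\Ocal$, defined for $p\in V_\theta$ and $\sigma\in\Sbb_K$ of length greater than $\theta$. Suppose that $B^p_\sigma=B^p_\tau\cap V_{|\sigma|}$ whenever $\sigma\subseteq\tau$. Then for each $p\in V_\theta$ there are $a\in K$ and a block map $F:\Sbb_K\to\Sbb_K$, with stem longer than $\theta$, so that for $\sigma,\tau$ of equal length
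\[
B^p_{F(\sigma)}=B^p_{F(\tau)}\quad\Longleftrightarrow\quad\sigma\equiv_a\tau.
\]
\end{lemma}

\begin{proof}
A \emph{$b$-splitting} for $q\in V_\theta$ above a string $t$ is a pair $\sigma\equiv_b\tau$ of extensions of $t$, of equal length, with $B^q_\sigma\ne B^q_\tau$. The set of $b$ for which there is no such splitting contains $1$ and is closed upward. It is also closed under meets. For suppose $\sigma\equiv_{b\wedge b'}\tau$. Applying richness to two-point tables at each coordinate beyond $t$, we join $\sigma$ to $\tau$ by a chain of six steps which are alternately $\equiv_b$ and $\equiv_{b'}$. If $\sigma,\tau$ have different values, then so do the two ends of one of these steps.

Let $a(t,q)$ be the least $b$ with no $b$-splitting for $q$ above $t$. It can only decrease when $t$ is extended. Choose $t$ so that $a=a(t,p)$ is minimal, and put
\[
P=\{q\in V_\theta:a(t',q)=a\text{ for all }t'\supseteq t\}.
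\]
Then $p\in P$. Moreover $P\in\Ocal$, although $p$ itself may not be.

Build $F$ with stem $t$. At stage $\alpha$ there is a requirement for each $q\in P$, each $\sigma$ of length $\alpha$, and each pair $x\not\equiv_ay$ in $\Theta^K_\alpha$. It asks that $B^q$ take different values at $F(\sigma)\cat w_\alpha(x)$ and $F(\sigma)\cat w_\alpha(y)$. This requirement is open. To see that it is dense, let $w$ be a partial block, and write $\mu=F(\sigma)\cat w(x)$ and $\nu=F(\sigma)\cat w(y)$. Let $b=d(x,y)$. Since $b\not\ge a$, there is a $b$-splitting $\mu\cat u$, $\mu\cat v$ for $q$.

Apply richness at each coordinate, with $\Gamma=\Gamma'=\Theta^K_\alpha$. We get segments $u=u_0,\dots,u_6=v$ and homomorphisms $h_i$ from $\Theta^K_\alpha$ to segments, with $h_i(x)=u_{i-1}$ and $h_i(y)=u_i$. For some $i$ the values of $B^q$ at $\mu\cat u_{i-1}$ and $\mu\cat u_i$ differ. So one of the two differs from the value at $\nu\cat u_i$. If the first does, append $h_i$ to $w$. Otherwise append the constant segment $u_i$.

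If $\sigma\equiv_a\tau$, then $B^p_{F(\sigma)}=B^p_{F(\tau)}$, as there is no $a$-splitting above $t$. If not, let $\sigma_0\cat x$ and $\tau_0\cat y$ be the shortest initial segments of $\sigma$ and $\tau$ which are not $\equiv_a$-related. Then $\sigma_0\equiv_a\tau_0$ and $x\not\equiv_ay$, so
\[
B^p_{F(\sigma_0\cat x)}\ne B^p_{F(\sigma_0\cat y)}=B^p_{F(\tau_0\cat y)}.
\]
This difference persists to $F(\sigma)$ and $F(\tau)$.
\end{proof}

\begin{proof}[Proof of main theorem~\ref{main:lattice}]
$(1)\Rightarrow(2)$ The realizations between $\Xcal$ and $\Ycal$ are the closed sets of a finitary closure operation on the countable set $\Ycal$.

$(2)\Rightarrow(1)$ Let $J$ be the join-semilattice of compact elements of $\Lambda$, with a new top element adjoined. Write $J$ as an increasing union of finite join-subsemilattices $K_n$ which contain $0$ and $1$. Each $K_n$ is a lattice. Fix $\langle\alpha_n:n\in\omega\rangle$ cofinal in $\Ord^M$.

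We construct block maps $F_n:\Sbb_{K_{n+1}}\to\Sbb_{K_n}$ whose stems have length at least $\alpha_n$. These determine branches
\[
G^n=\bigcup_{m\ge n}F_n\circ\cdots\circ F_m(\emptyset)
\]
with $G^n=F_n(G^{n+1})$. At stage $n$, any formula about $G^m$ for $m\le n$ can be rewritten as a formula about $G^n$, using the maps already built. We attend to one task by choosing a block map from $\Sbb_{K_n}$ to itself. Then $F_n$ is its composite with a block map $\Sbb_{K_{n+1}}\to\Sbb_{K_n}$ having a long enough stem. There are countably many tasks, of three kinds, and each is listed infinitely often. All class parameters in them are from $\Ocal$.

\emph{Genericity.} Given a formula about $G^0$, apply lemma~\ref{lem:blockgeneric}. By lemma~\ref{lem:truth}, these tasks ensure that $\Def(\Xcal,G^0)$ is a $\GB$-realization.

\emph{Classification.} We are given a formula $\phi(x,y)$ about $G^0$ and a set $p$. Take $F$ from lemma~\ref{lem:blockgeneric}, fix $\theta$ with $p\in V_\theta$, and put $B^q_\sigma=\{x\in V_{|\sigma|}:F(\sigma)\forces\phi(x,q)\}$. Apply lemma~\ref{lem:split} to get $a$ and $F'$, and use $F\circ F'$. If $G^n=F(F'(Z))$, then $\phi(x,p)$ defines $B=\bigcup_\alpha B^p_{F'(Z\rest\alpha)}$. By that lemma, $B$ and $Z_a$ are definable from each other over $\Xcal$. Hence so are $B$ and $G^{n+1}_a$.

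\emph{Diagonalization.} We are given $m\le n$, elements $a\not\le b$ of $K_m$, a set $p$, and a formula $\phi(x,p)$ about $G^m_b$. We ensure that it does not define $G^m_a$. Take $F$ from lemma~\ref{lem:blockgeneric}. Choose $y,y'\in\Theta^{K_n}_0$ with $d(y,y')=b$. Let $Z$ and $Z'$ be the branches which begin with $y$ and $y'$ respectively and continue with zeros. The candidates $F(Z)$ and $F(Z')$ for $G^n$ yield the same $G^m_b$ but different $G^m_a$. So for one of them, say $F(Z)$, there is $x$ for which $\phi(x,p)$ and $x\in G^m_a$ have different truth values. By lemma~\ref{lem:truth}, both truth values are fixed by an initial segment of $Z$. Use the composite of $F$ with a block map which has that segment as its stem.

For $a\in J$, put $\Ycal_a=\Def(\Xcal,G^n_a)$, where $n$ is any index with $a\in K_n$. This does not depend on $n$. We have $\Ycal_0=\Xcal$, and $\Ycal_{a\vee b}$ is generated by $\Ycal_a\cup\Ycal_b$. By diagonalization, $\Ycal_a\subseteq\Ycal_b$ only if $a\le b$. By classification, each class in $\Def(\Xcal,G^0)$ generates some $\Ycal_a$ over $\Xcal$. Let $\Ycal$ be the union of the $\Ycal_a$ for compact $a\in\Lambda$. The realizations between $\Xcal$ and $\Ycal$ then correspond exactly to the ideals of compact elements of $\Lambda$, and so to the elements of $\Lambda$.
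\end{proof}

\begin{corollary}
For every countable $M\models\ZFC$, the partial order of countable $\GBC$-realizations for $M$ has an undecidable first-order theory.
\end{corollary}

\begin{proof}
Its intervals are lattices, and every finite lattice is among them. The theory of finite lattices is hereditarily undecidable \cite{eltt}.
\end{proof}

The hypothesis on $\Xcal$ was used to obtain a single inner model $H$ which serves for all class parameters.

\begin{question}
Does every countable model of $\GB$ have a minimal proper extension with the same sets?
\end{question}

\subsection{Sacks forcing}

Now let $M$ be a countable transitive Feferman--Levy model; see \cite[theorem 10.6]{jech}. It is a symmetric extension of its $L$ by generic collapses $g_1,g_2,\dots$ of $\aleph_1^L,\aleph_2^L,\dots$. Let $N_n=L[g_1,\dots,g_n]$ and let $R_n$ be the set of reals of $N_n$. We need only the following standard properties. Each $N_n$ is a model of $\ZFC$ included in $M$. The sequence $\langle R_n:n\in\omega\rangle$ is in $M$, and its union is the set of reals of $M$. Each $R_n$ is countable in $N_{n+1}$. In this subsection, trees are subtrees of $2^{<\omega}$ and are identified with reals.

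\begin{proof}[Proof of main theorem~\ref{main:sacks}]
For $z\in2^\omega$, let $C(z)$ be the set of $n\ge1$ with the following property: $z$ is a branch of some perfect tree $U\in R_n$, but is not a branch of any perfect subtree of $U$ which lies in $R_{n-1}$. If $s$ is Sacks-generic over $M$, then $C(s)\in M[s]$. I claim that $C(s)$ is Cohen-generic over $M$.

Let $T\in R_m$ be perfect and let $n>m$. In $N_n$, enumerate the dense subsets of $T$ which lie in $R_{n-1}$. Meeting them at successive splitting levels, we obtain a perfect $T'\subseteq T$ in $R_n$ so that every branch of $T'$, in any outer model, is generic over $N_{n-1}$ for forcing with the nodes of $T$. For every branch $z$ of $T'$ we have
\[
C(z)\cap(m,n]=\{n\}.\tag{$*$}
\]
To see this, first let $m<k<n$, and suppose that $z$ is a branch of $U\in R_k$. The nodes $t\in T$ such that either $t\notin U$ or $T_t\subseteq U$ are dense, where $T_t$ is the subtree of nodes comparable with $t$. By genericity $T_t\subseteq U$ for some $t\subseteq z$. As $T_t\in R_{k-1}$, the tree $U$ does not witness $k\in C(z)$. On the other hand, $T'$ witnesses $n\in C(z)$. Indeed, a perfect subtree of $T'$ in $R_{n-1}$ would have a branch in $N_{n-1}$, which could not be generic.

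Now let $D\in M$ be a dense open set of Cohen conditions, and let $T\in R_m$ be a Sacks condition. The set $C(z)\cap[0,m]$ is computed in $N_m[z]$ from the parameters $R_0,\dots,R_m$. By the forcing theorem over $N_m$, after replacing $T$ with some $T_t$ we may assume that this set is the same for all branches $z$ which are $T$-generic over $N_m$. Let $e$ be its characteristic string, of length $m+1$. Extend $e$ to a longer string $e'\in D$ which ends in $1$, and let $n_1<\dots<n_k$ be the positions of the new $1$s.

Apply the construction of $T'$ successively with $n=n_1,\dots,n_k$. We obtain a Sacks condition $T^*\subseteq T$ in $M$, all of whose branches are $T$-generic over $N_m$. By $(*)$, the characteristic function of $C(z)$ extends $e'$ for every branch $z$ of $T^*$. Such conditions are dense, so $C(s)$ meets $D$. This proves the claim.

If $c$ consists of the even digits of $C(s)$, then the odd digits are Cohen-generic over $M[c]$. Therefore $M\subsetneq M[c]\subsetneq M[s]$.
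\end{proof}

\end{document}
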